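\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Cbar}{\bar{\mathbb{C}}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Dbar}{\bar{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rp}{\operatorname{Re}}
\newcommand{\ip}{\operatorname{Im}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\parag}[1]{\par\medskip\noindent{\bfseries #1}}

\title{\Large Pinching semiconjugacies and tessellation for quadratic maps:\\ a proof by compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a hyperbolic quadratic map moves radially to a parabolic one, there are pinching semiconjugacies on the sphere which respect the tessellations of the filled Julia sets and tend to the identity. We give a short proof of this theorem of Kawahira. The semiconjugacies are uniform limits of conjugacies: if the convergence failed, the parabolic Julia set would contain a continuum that stays small under iteration. We use no local analysis of perturbed parabolic points and no quasiconformal deformation.
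\end{abstract}

\section{Introduction}

By the theory of Douady and Hubbard, an internal ray of rational angle in a hyperbolic component of the Mandelbrot set ends at a parabolic parameter. The topological dynamics is constant along the ray, and at its end an attracting cycle collides with a repelling one. For instance, along the ray of angle $1/3$ in the main cardioid the Julia set is a Jordan curve, which in the limit is pinched to a rabbit.

Kawahira \cite{Ka} described this degeneration on the whole sphere by a semiconjugacy. Our purpose is to give a short proof of his main result, Theorem \ref{thm_pinch} below.

\parag{Degeneration pairs and tessellation.}
For a hyperbolic component $X$, the inverse of the multiplier map extends to a homeomorphism $\lambda_X:\Dbar\to\bar X$, conformal on $\D$, which sends roots of unity to parabolic parameters \cite[Theorem 6.5]{Mi2}. Let $\omega=e^{2\pi ip/q}$ with $p,q$ coprime, and let $0<r<1$. The maps
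$$
f(z)=z^2+\lambda_X(r\omega),\qquad g(z)=z^2+\lambda_X(\omega)
$$
form a \emph{degeneration pair} $(f\to g)$, and ``$f$ tends to $g$'' means $r\to1$.

For $P=f$ or $g$, we write $K_P$ for the filled Julia set, $J_P$ for the Julia set, $R_P(\theta)$ for the external ray of angle $\theta$, and $\gamma_P(\theta)$ for its landing point. Let $I_g$ be the grand orbit of the parabolic cycle. Its counterpart for $f$ is the \emph{degenerating arc system} $I_f$. The linearizing coordinates cut the interior $K_P^\circ$ into simply connected \emph{tiles}, each with an angle, a level and a signature. These definitions from \cite{Ka} are recalled in Sections \ref{sec_pair} and \ref{sec_tess}.

\begin{thm}[Tessellation]\label{thm_tess}
Let $(f\to g)$ be a degeneration pair, and let $P=f$ or $g$.
\begin{enumerate}[\rm(1)]
\item A tile is determined by its angle $\theta\in\Q/\Z$, its level $m\in\Z$ and its signature $*\in\{+,-\}$. We denote it by $T_P(\theta,m,*)$.
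\item $P(T_P(\theta,m,*))=T_P(2\theta,m+1,*)$.
\item Distinct tiles have disjoint interiors, and each interior is a topological disk. Call two tiles equivalent if a branch of some $P^{-i}\circ P^j$ maps one univalently onto the other. Then each signature comprises exactly $q$ classes.
\item Put $\Pi_P(\theta,*)=\bigcup_mT_P(\theta,m,*)$. The interior of this set is a topological disk with $\gamma_P(\theta)$ on its boundary, and $P(\Pi_P(\theta,*))=\Pi_P(2\theta,*)$.
\item The components of the invariant set $I_P$ are star-like graphs for $P=f$ and points for $P=g$. The tiles fill $K_P^\circ-I_P$.
\item The boundaries of two tiles of $f$ meet in $K_f^\circ-I_f$ exactly when those of the corresponding tiles of $g$ meet in $K_g^\circ$.
\end{enumerate}
\end{thm}

\parag{Pinching semiconjugacy.}
The main theorem is the following.

\begin{thm}[Pinching semiconjugacy]\label{thm_pinch}
For each degeneration pair $(f\to g)$ there is a continuous surjection $h:\Cbar\to\Cbar$ with $h\circ f=g\circ h$ and the following properties.
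\begin{enumerate}[\rm(1)]
\item The fibers of $h$ over the points of $I_g$ are the components of $I_f$, and $h$ restricts to a homeomorphism $\Cbar-I_f\to\Cbar-I_g$.
\item $h(T_f(\theta,m,*))=T_g(\theta,m,*)$ whenever either tile exists. Also $h(R_f(\theta))=R_g(\theta)$ and $h(\gamma_f(\theta))=\gamma_g(\theta)$ for every $\theta$.
\item $h\to\id$ uniformly on $\Cbar$ as $f$ tends to $g$.
\end{enumerate}
\end{thm}

The plan is as follows. The hyperbolic maps on the ray are conjugate, so every point of the sphere moves along a path as $r\to1$ (Section \ref{sec_motion}). Suppose that the tails of these paths are not uniformly small. Cut them off where their largest diameter equals a small number $\delta$, and pass to a limit. We get a continuum of diameter $\delta$ whose images under the iterates of $g$ all have diameter at most $\delta$. A normal family argument keeps this continuum out of the Fatou set, and a count of external angles keeps it out of the Julia set (Section \ref{sec_conti}). This contradiction gives $h$ and property (3) together. The remaining assertions, including Theorem \ref{thm_tess}, are then deduced from $h$ (Section \ref{sec_pinch}).

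\parag{Notes.}
\begin{enumerate}
\item In \cite{Ka}, the combinatorics of the two tessellations are matched first, using renormalization and orbit portraits, and $h$ is glued from maps between tiles. Its continuity and convergence rest on a semiconjugacy between the Julia sets \cite{Ka1}, a normal form for the perturbation, Ueda's simultaneous linearization theorem (see \cite{Ka2}), uniform local connectivity, and estimates on the sets $\Pi_f(\theta,*)$. None of these is used here. Our inputs are the classical facts (F1)--(F4) of Section \ref{sec_pair}.

\item Pinching for much wider classes of maps is treated with quasiconformal distortion estimates by Ha\"{\i}ssinsky \cite{H}, Ha\"{\i}ssinsky and Tan \cite{HT}, and Cui and Tan \cite{CT}. There too the semiconjugacy is a limit of conjugacies. Chen and Kawahira \cite{CK} obtain it on the quadratic Julia sets by bounding the speed of the holomorphic motion. They get a rate of convergence, which our argument does not give.

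\item Several ingredients are borrowed. The map $M_t$ below is a variant of the model conjugacy in \cite{Ka}. Building a motion by pull-back goes back to \cite{MSS}. Continua that stay small are a standard device for expansive systems \cite{Ma,Le,Kat}, and parabolic maps are known to be expansive on their Julia sets \cite{DU}. Proposition \ref{prop_small} adapts the classical proof that a compact space with an expanding homeomorphism is finite (cf.\ \cite[\S18]{Mi}). Proposition \ref{prop_lin} is essentially the linearization convergence theorem of \cite{Ka}. Our proof of it is in the spirit of the soft limit arguments in \cite{T,PT}.

\item In \cite[Theorem 1.1(3)]{Ka} all tiles of one signature are said to be equivalent. This needs the correction made above when $q>1$. For example, let $X$ be the main cardioid and let $\theta$ be a tile angle of period $q$. By (2), an equality $f^i(T_f(\theta,m,*))=f^j(T_f(\theta,m+1,*))$ would force $i=j+1$ and $2^{j+1}\theta=2^j\theta$, which is impossible. Theorem \ref{thm_pinch} is not affected.
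\end{enumerate}

\section{Degeneration pair and degenerating arc system}\label{sec_pair}

In this section we list the results that we quote, and define $I_f$. Distances $d$ and diameters in $\Cbar$ are spherical.

\parag{The parameter.}
Let $l$ be the period of $X$, and put $N=lq$ and $\Sigma=\{t\ne0:|\arg t|<\pi/4\}$. For $t\in\Sigma\cup\{0\}$ set
$$
\lambda(t)=\omega e^{-lt/q},\qquad c(t)=\lambda_X(\lambda(t)),\qquad f_t(z)=z^2+c(t).
$$
Then $f_0=g$, and our degeneration pairs are $(f_t\to g)$ with $t>0$. Let $O_t$ be the attracting or parabolic cycle of $f_t$ in $\C$, and $B_t$ the Fatou component containing $0$. When $f=f_t$ is fixed, we use the subscripts $f,g$ interchangeably with $t,0$.

\parag{Classical facts.}
For (F1)--(F3) see \cite{DH} and \cite[\S\S8--10, 16--19]{Mi}. Local connectivity in the parabolic case is in \cite[Expos\'e X]{DH}, and (F4) is from \cite{MSS}.

\begin{itemize}
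\item[(F1)] \emph{B\"ottcher coordinate.} There is an odd conformal isomorphism $b_t:\Cbar-\Dbar\to\Cbar-K_t$ with $b_t(w^2)=f_t(b_t(w))$. It is holomorphic in $t\in\Sigma$, and $b_t\to b_0$ on compact subsets of $\Cbar-\Dbar$ as $t\to0$. For each fixed $t\ge0$ the set $J_t$ is locally connected. Thus $b_t$ extends continuously to the circle, and $\gamma_t(\theta)=b_t(e^{2\pi i\theta})$ maps $\R/\Z$ onto $J_t$.

\item[(F2)] \emph{K\"onigs coordinate.} For $t\in\Sigma$, the basin of $O_t$ is $K_t^\circ$. There is a holomorphic $\phi_t:B_t\to\C$ with $\phi_t\circ f_t^l=\lambda(t)\phi_t$ and $\phi_t(0)=1$. It has a continuous inverse branch $\chi_t:\Dbar\to B_t$ such that $\chi_t(0)\in O_t$, $\chi_t(1)=0$ and $f_t^l(\chi_t(\zeta))=\chi_t(\lambda(t)\zeta)$. The map $(t,\zeta)\mapsto\chi_t(\zeta)$ is holomorphic on $\Sigma\times\D$.

\item[(F3)] \emph{Fatou coordinate.} The set $K_g^\circ$ consists of the points whose orbits tend to $O_g$ without landing on it. Each of its components is eventually mapped to $B_g$. There is a holomorphic $\Phi_0:K_g^\circ\to\C$ with discrete fibers such that $\Phi_0\circ g=\Phi_0+1$ and $\Phi_0(0)=0$. If $z,z'$ lie in the same component and $\Phi_0(z)=\Phi_0(z')$, then $g^n(z)=g^n(z')$ for large $n$. (On $B_g$, this $\Phi_0$ is the usual Fatou coordinate times the period of $B_g$. The last property is its injectivity on a petal.)

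\item[(F4)] \emph{The $\lambda$-lemma.} Let $\cT$ be a family of holomorphic maps $\Sigma\to\Cbar$ with disjoint graphs, whose values at $t=1$ are dense in $\Cbar$. Then there are homeomorphisms $\varphi_t$ of $\Cbar$, with $\varphi_t(x)$ continuous in $(t,x)\in\Sigma\times\Cbar$, such that $\varphi_t(z(1))=z(t)$ for all $z\in\cT$.
\end{itemize}

We also use Hurwitz's theorem in this form: if univalent maps $\psi_n$ converge locally uniformly to a univalent $\psi$, and $z_n\to\psi(v)$, then $z_n=\psi_n(v_n)$ for large $n$, with $v_n\to v$.

\parag{Coordinates on the attracting basin.}
For $t\in\Sigma$ and $z\in K_t^\circ$ put $u_t(z)=e^{nt}\phi_t(f_t^n(z))^q$, where $f_t^n(z)\in B_t$. This does not depend on $n$. It defines a holomorphic function with discrete fibers such that
$$
u_t\circ f_t=e^{-t}u_t,\qquad u_t(0)=1 .
$$
For $t>0$ put $\psi_t(v)=\chi_t(e^{-tv/q})$ on the half-strip $\{\rp v>0,\ |\ip v|<\pi/t\}$. This map is univalent, it is bounded by $2$, and it satisfies
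\begin{equation}\label{eq_psi}
u_t(\psi_t(v))=e^{-tv},\quad \psi_t(v+N)=f_t^N(\psi_t(v)),\quad \psi_t(kN)=f_t^{kN}(0)\quad(k\ge1).
\end{equation}

\parag{Degenerating arcs.}
Fix $t>0$, and write $f=f_t$ and $u=u_t$. A \emph{section} over $V\subset\C$ is a continuous map $\sigma:V\to K_f^\circ$ with $u\circ\sigma=\id$. Let $V^\pm=\{a\in\C:\mp\ip a\ge0\}$.

\begin{lem}\label{lem_section}
Two sections over a connected subset of $\C-[0,\infty)$ coincide if they agree at one point. Every $z\in u^{-1}(V^\pm)$ lies on a section over $V^\pm$.
\end{lem}

\begin{proof}
A critical point of $u$ is eventually mapped to $0$ or into $O_f$. So the critical values lie in $[0,\infty)$, which gives the first claim.

There are arbitrarily large $n$ with $f^n(z)\in\chi_t(\D)$. Then $f^n(z)$ lies on a section $a\mapsto\chi_t(a^{1/q})$ over the half-disk $V^\pm\cap\D$. A section $\sigma$ over a half-disk can take the value $c(t)$ only at the boundary point $e^{-t}$. Hence $\sqrt{\sigma(e^{-t}a)-c(t)}$ has two continuous branches, which are sections over a half-disk $e^t$ times as large. Lifting $n$ times, we find sections through $z$ over arbitrarily large half-disks. If $u(z)\notin[0,\infty)$, they extend one another by the first claim and continuity. Otherwise, take one of them and apply the previous case to one of its interior points.
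\end{proof}

The images of $(-\infty,0)$ under these sections are the \emph{degenerating arcs}. They are disjoint, and each issues from a point of $u^{-1}(0)$. Near $\chi_t(0)$ they are the $q$ rays $\zeta^q<0$ in the coordinate $\zeta=\phi_t$. Thus $N$ arcs issue from $O_f$, and $f$ permutes them cyclically. Let $S$ be the union of $O_f$ and these $N$ arcs. Every orbit in $K_f^\circ$ tends to $O_f$, so
$$
A_f:=u^{-1}\bigl((-\infty,0]\bigr)=\bigcup_{n\ge0}f^{-n}(S).
$$
The \emph{degenerating arc system} and its parabolic counterpart are
$$
I_f=\bigcup_{n\ge0}f^{-n}(\bar S),\qquad I_g=\bigcup_{n\ge0}g^{-n}(O_g).
$$

\section{Tessellation}\label{sec_tess}

In this section we bring $f$ and $g$ to the same model, the translation $w\mapsto w+1$, and define the tiles.

\parag{Fundamental model.}
For $t\in\Sigma$ and $w=x+iy$ put
$$
E_t(w)=x+\frac{i\pi y}{\pi+t|y|},\qquad M_t(w)=e^{-tE_t(w)} .
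$$
We allow $y=+\infty$, where $E_t(w)=x+i\pi/t$ and $M_t(w)=-e^{-tx}$.

\begin{lem}\label{lem_model}
Each $M_t$ is a bijection from $\R\times(-\infty,+\infty]$ onto $\C-\{0\}$. For each $w$ and all large $n$, we have $|M_t(w+n)|<1$ for every $t\in\Sigma$.
\end{lem}

\begin{proof}
The function $\ip E_t$ depends only on $y$. Its derivative $\rp\bigl(\pi^2/(\pi+t|y|)^2\bigr)$ is positive because $|\arg t|<\pi/4$. So $E_t$ is a bijection onto the strip $-\rp(\pi/t)<\ip v\le\rp(\pi/t)$, which is a fundamental domain for $v\mapsto v+2\pi i/t$. The second claim is clear for $y=+\infty$. For finite $y$ it follows from $\log|M_t(w)|\le-x\rp t+|ty|\le(2|y|-x)\rp t$.
\end{proof}

For $t>0$, the map $M_t:\C\to\C-(-\infty,0]$ is a homeomorphism. Both $E_t$ and $E_t^{-1}$ tend to the identity on compact sets as $t\searrow0$. Put $\Omega_0=K_g^\circ$, and for $t>0$ put
$$
\Omega_t=K_t^\circ-A_t,\qquad \Phi_t=M_t^{-1}\circ u_t:\Omega_t\to\C .
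$$
Then for all $t\ge0$ the map $\Phi_t$ is open, has discrete fibers, and satisfies $\Phi_t\circ f_t=\Phi_t+1$.

\parag{Tiles.}
Let $P=f$ or $g$. A \emph{tile} of \emph{level} $m\in\Z$ and \emph{signature} $\pm$ is a set $T\subset\Omega_P$ such that
\begin{itemize}
\item[(T1)] $\Phi_P$ maps $T$ homeomorphically onto $\{m\le\rp w\le m+l,\ \pm\ip w\ge0\}$, and
\item[(T2)] $P^n(T)\subset B_P$ for some $n\equiv-m\pmod l$.
\end{itemize}
These are the tiles of \cite[\S3]{Ka}. There they are written in the coordinates $(1-u_t)/(1-e^{-lt})$ on $B_f$ and $\Phi_0/l$ on $B_g$.

\parag{Angles.}
By Lemma \ref{lem_section}, a tile $T$ of $f$ is the image, under a section over $V^\pm$, of a closed half-annulus with its negative real edge removed. So $\bar T-T$ is a segment of a degenerating arc.

For $P=f$ or $g$, the \emph{base} of a tile $T$ is the component of $I_P$ containing $\bar T-T$. The base and the rays landing on it cut the plane into \emph{sectors}. The rays in the sector containing $T$ have angles filling an interval $\theta_+<\theta<\theta_-$, where $\theta_-\le\theta_++1$. The \emph{angle} of $T$ is $\theta_*$, where $*$ is its signature. We shall see in Section \ref{sec_pinch} that tiles of $g$ do have bases, and that a finite, positive number of rays land on each base.

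(For non-trivial primitive $g$, \cite{Ka} also names a tile by the second ray landing on its base. The two rays have the same landing point, so this convention affects none of the statements.)

\section{Motion of the sphere}\label{sec_motion}

In this section we conjugate the maps $f_t$, $t>0$, to one another so that the coordinates $b_t^{-1}$ and $\Phi_t$ are preserved.

\begin{prop}\label{prop_motion}
There are homeomorphisms $\varphi_t$ of $\Cbar$, continuous in $t>0$, such that the paths $z(t)=\varphi_t(x)$, $x\in\Cbar$, have the following properties. We call these paths \emph{tracks}.
\begin{enumerate}[\rm(a)]
\item If $z(t)$ is a track, then so are $f_t(z(t))$ and $-z(t)$.
\item $b_t(w)$ is a track for each $w\in\Cbar-\Dbar$.
\item If $z(t)\in\Omega_t$ for one $t>0$, then this holds for all $t>0$, and $w=\Phi_t(z(t))$ is constant. Moreover, $f_t^n(z(t))=\psi_t(E_t(w+n))$ for some $n>-\rp w$ and all $t>0$.
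\end{enumerate}
\end{prop}

\begin{proof}
Let $\cZ$ consist of the zero function and the holomorphic functions
$$
\zeta_{k,w}(t)=\omega^ke^{-tE_t(w)/q}\qquad\bigl(k\in\Z/q\Z,\ \ w\in\R\times(-\infty,+\infty]\bigr)
$$
on $\Sigma$. By Lemma \ref{lem_model}, their graphs partition $\Sigma\times\C$. Note that $\zeta_{0,0}=1$ and $\lambda\zeta_{k,w}=\zeta_{k+1,w+l}$.

Let $\cT_0$ be the family of functions $f_t^j(\chi_t(\zeta(t)))$, where $0\le j<l$, $\zeta\in\cZ$, and either $\zeta=1$ or $|\zeta|<1$ on $\Sigma$. It is forward invariant under $f_t$, and contains $0$ and $c(t)$. Its graphs are disjoint, since the maps $f_t^j\circ\chi_t$ are injective and take values in different Fatou components.

Inductively, let $\cT_{n+1}\supset\cT_n$ consist of the holomorphic functions $\pm\sqrt{z(t)-c(t)}$ with $z\in\cT_n$. As $c\in\cT_n$, the radicand vanishes identically or nowhere. So these roots exist on the simply connected domain $\Sigma$, and their graphs are again disjoint. By the second claim of Lemma \ref{lem_model}, every orbit in $K_t^\circ$ reaches a value of $\cT_0$ at $t$. Hence the values of $\bigcup_n\cT_n$ at $t$ fill $K_t^\circ$.

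Now add the functions $b_t(w)$ and apply (F4). Then (b) holds. Property (a) holds for a dense set of tracks, and so for all. A track that meets $\Omega_t$ satisfies $f_t^n(z(t))=\chi_t(\zeta_{k,w+n}(t))$ for some $k$, some $w\in\C$ and some large $n$. Thus $u_t(z(t))=M_t(w)$. Adding $l$ to $n$ adds $1$ to $k$, so we may take $k=0$. This proves (c).
\end{proof}

\section{Continuity at the parabolic parameter}\label{sec_conti}

This section contains the main step.

\begin{thm}[Uniform landing]\label{thm_landing}
Let $D(\tau)$ be the supremum of $\diam z((0,\tau])$ over all tracks $z$. Then $D(\tau)\to0$ as $\tau\searrow0$.
\end{thm}

We need one proposition for the interior of $K_g$ and one for its boundary. Let $\Hyp=\{\rp v>0\}$.

\begin{prop}[Linearization convergence]\label{prop_lin}
As $t\searrow0$, the maps $\psi_t$ converge locally uniformly to a map $\psi_0:\Hyp\to K_g^\circ$ with $\Phi_0\circ\psi_0=\id$. If $0<t_n\to0$ and $x_n\to x\in K_g^\circ$, then $x_n\in\Omega_{t_n}$ for large $n$, and $\Phi_{t_n}(x_n)\to\Phi_0(x)$.
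\end{prop}

\begin{prop}[Sets that stay small]\label{prop_small}
There is $\delta_0>0$ with the following property. If $C\subset J_g$ and $\diam g^n(C)\le\delta_0$ for all $n\ge0$, then $\gamma_g^{-1}(C)$ is finite, and hence so is $C$. In particular, only finitely many rays land at each point of $J_g$.
\end{prop}

We deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{thm_landing}]
Suppose not. Since $D$ is monotone, there is $\delta\in(0,\delta_0]$ with $D(\tau)>\delta$ for all $\tau$. The function
$$
s\longmapsto\max_z\ \diam z([s,1/n])
$$
is continuous on $(0,1/n]$, because $\varphi_t(x)$ is continuous and the sphere is compact. It vanishes at $s=1/n$ and exceeds $\delta$ for small $s$. So it equals $\delta$ at some $s_n$. Let $z_n$ be a track attaining this maximum. Along a subsequence, the sets $z_n([s_n,1/n])$ converge in the Hausdorff metric to a continuum $C$ of diameter $\delta$.

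Take any $x,x'\in C$. Write $x=\lim z_n(t_n)$ and $x'=\lim z_n(t_n')$ with $t_n,t_n'\in[s_n,1/n]$. Since $f_t^k(z_n(t))$ is a track, its values at $t_n$ and $t_n'$ are at most $\delta$ apart. Letting $n\to\infty$, we get
\begin{equation}\label{eq_small}
\diam g^k(C)\le\delta\qquad\text{for all }k\ge0 .
\end{equation}

Suppose that $x=b_0(w)\notin K_g$. By Hurwitz's theorem, $z_n(t_n)=b_{t_n}(w_n)$ with $w_n\to w$. So $z_n$ is the track $b_t(w_n)$, and $x'=x$. Then $C$ is a point, which is false. Hence $C\subset K_g$.

Suppose that $x,x'\in K_g^\circ$. Propositions \ref{prop_lin} and \ref{prop_motion}(c) give
$$
\Phi_0(x)=\lim\Phi_{t_n}(z_n(t_n))=\lim\Phi_{t_n'}(z_n(t_n'))=\Phi_0(x').
$$
So $C\cap K_g^\circ$ lies in one fiber of $\Phi_0$ and is discrete. It is also open in $C$, which has no isolated points. Hence it is empty.

Thus $C\subset J_g$. By \eqref{eq_small} and Proposition \ref{prop_small}, $C$ is finite, a contradiction.
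\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_lin}]
The maps $\psi_t$ are uniformly bounded and their domains exhaust $\Hyp$, so they form a normal family. Let $\psi$ be a limit along a sequence $t\to0$. By \eqref{eq_psi},
$$
\psi(v+N)=g^N(\psi(v)),\qquad\psi(kN)=g^{kN}(0)\quad(k\ge1).
$$
The points $g^{kN}(0)$ are distinct, so $\psi$ is non-constant and therefore univalent. Its image is a bounded $g^N$-invariant domain, and so lies in a component $U$ of $K_g^\circ$.

Put $G=\Phi_0\circ\psi$. If $G(v)=G(v')$, then (F3) gives $\psi(v+kN)=\psi(v'+kN)$ for large $k$, so $v=v'$. The relation $G(v+N)=G(v)+N$ therefore extends $G$ to an injective entire function. Such a function is affine, and $G(kN)=kN$, so $G=\id$. Thus $\psi$ is the inverse branch of $\Phi_0$ that sends $N$ to $g^N(0)$. The limit is therefore unique, which proves the first claim.

Let $x\in K_g^\circ$. Choose $k$ with $g^k(x)\in U$ and $v:=\Phi_0(x)+k\in\Hyp$. By (F3), after adding a multiple of $N$ to $k$ we have $g^k(x)=\psi_0(v)$. By Hurwitz's theorem, $f_{t_n}^k(x_n)=\psi_{t_n}(v_n)$ for large $n$, with $v_n\to v$. Then $u_{t_n}(x_n)=e^{-t_n(v_n-k)}$ by \eqref{eq_psi}. Hence $x_n\in\Omega_{t_n}$ and
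$$
\Phi_{t_n}(x_n)=E_{t_n}^{-1}(v_n-k)\longrightarrow v-k=\Phi_0(x),
$$
as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_small}]
Put $\delta_0=\frac12\min_{x\in J_g}d(x,-x)$, which is positive since $0\notin J_g$. The map $\gamma_g$ is uniformly continuous and $\gamma_g(\theta+\frac12)=-\gamma_g(\theta)$. So there is $\eta\in(0,\frac12)$ such that $d(\gamma_g(\theta),\gamma_g(\theta'))>\delta_0$ whenever $\theta'$ is within $\eta$ of $\theta+\frac12$.

Let $\theta\ne\theta'$ belong to $\gamma_g^{-1}(C)$, and let $\rho_n$ be the distance from $2^n\theta$ to $2^n\theta'$ in $\R/\Z$. By hypothesis $\rho_n\le\frac12-\eta$, so
$$
\rho_{n+1}=\min(2\rho_n,\,1-2\rho_n)\ge\min(2\rho_n,\,2\eta).
$$
Hence $\rho_n\ge2\eta$ for all large $n$. After enough doublings, the elements of any finite subset of $\gamma_g^{-1}(C)$ are thus pairwise at least $2\eta$ apart. So there are at most $1/(2\eta)$ of them.
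\end{proof}

\section{Pinching semiconjugacy}\label{sec_pinch}

In this section we fix $t>0$, put $f=f_t$, and prove the two theorems of the introduction.

\subsection{Proof of Theorem \ref{thm_pinch}}

There are four steps.

\parag{1. The limit map.}
By Theorem \ref{thm_landing}, the homeomorphisms $h_s=\varphi_s\circ\varphi_t^{-1}$ converge uniformly as $s\searrow0$ to a continuous surjection $h$, and $d(h_s,h)\le D(s)$ everywhere. Taking $s=t$ gives $d(\id,h)\le D(t)$, which is property (3). By Proposition \ref{prop_motion}(a),
$$
h\circ f=g\circ h,\qquad h(-z)=-h(z).
$$

Let $\Delta(\epsilon)$ be the closed disk of radius $\epsilon$ about a point $\xi$. Then
$$
h^{-1}(\xi)\subset h_s^{-1}\bigl(\Delta(D(s))\bigr)\subset h^{-1}\bigl(\Delta(2D(s))\bigr),
$$
so $h^{-1}(\xi)$ is a Hausdorff limit of continua. Thus \emph{the fibers of $h$ are connected}. Since $h$ is a closed map, the preimage of every connected set is connected too.

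\parag{2. Fibers over the Fatou set.}
Outside $K_f$ we have $h=b_0\circ b_t^{-1}$. Hence $h(R_f(\theta))=R_g(\theta)$, and $h\circ\gamma_f=\gamma_g$ by continuity. Tracks through $K_f$ are bounded by $2$, so the forward invariant set $h(K_f)$ lies in $K_g$.

If a track has $z(t)\in\Omega_f$ and $\Phi_f(z(t))=w$, then $g^n(h(z(t)))=\psi_0(w+n)$ for some $n$, by Propositions \ref{prop_motion}(c) and \ref{prop_lin}. Conversely, if a track tends to a point of $K_g^\circ$, the same propositions give $z(s)\in\Omega_s$ for small $s$, and hence for $s=t$. Therefore
\begin{equation}\label{eq_h}
h^{-1}(K_g^\circ)=\Omega_f,\qquad\Phi_g\circ h=\Phi_f,\qquad h^{-1}(J_g)=J_f\cup A_f .
\end{equation}
A fiber of $h$ over $K_g^\circ$ is connected and lies in a discrete fiber of $\Phi_f$. So all fibers over the Fatou set are single points.

\parag{3. Fibers over the Julia set.}
For $\xi\in J_g$, the set $h^{-1}(\xi)\cap J_f=\gamma_f(\gamma_g^{-1}(\xi))$ is finite by Proposition \ref{prop_small}.

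Oddness gives $h(0)=0$. The critical orbits accumulate exactly on $O_f$ and $O_g$, so $h(O_f)=O_g$. Thus each point of $h(A_f)$ lies in $J_g$ and has an orbit tending to $O_g$. By (F3), $h(A_f)\subset I_g$. It follows that a fiber over $J_g-I_g$ lies in $J_f$. Being finite and connected, it is a single point.

We claim that $F:=h^{-1}(O_g)$ equals $\bar S$. Since $I_g$ is countable, $h$ is constant on every connected subset of $h^{-1}(I_g)$. This gives $\bar S\subset F$. The cycle $O_g$ contains no pair $\pm\xi$. As $h$ is odd, $F$ contains no such pair either, so $f:F\to F$ is injective. Since $f(S)=S$, a point of $F$ whose orbit enters $S$ is already in $S$. So $F\cap A_f=S$, and $F-S=F\cap J_f$ is finite. A point of $F-\bar S$ would be isolated in $F$, whereas its fiber is a continuum containing an arc of $S$. This proves the claim.

Taking preimages, we get $h^{-1}(I_g)=I_f$. The fibers over $I_g$ are connected and $h$ is constant on each component of $I_f$, so these fibers are the components. The restriction $\Cbar-I_f\to\Cbar-I_g$ is a closed continuous bijection, hence a homeomorphism. This is property (1). Note also that $\Omega_f=K_f^\circ-I_f$.

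\parag{4. Tiles.}
By \eqref{eq_h}, the homeomorphism $h:\Omega_f\to\Omega_g$ preserves (T1) in both directions. Let $T\subset\Omega_f$ satisfy (T1). There are integers $n$ with $g^n(h(T))\subset B_g$. Each of them satisfies $f^n(T)\subset B_f$, because $h^{-1}(B_g)$ is a connected subset of $\Omega_f$ containing $0$. All integers with the latter property are congruent modulo $l$. So (T2) holds for $T$ if and only if it holds for $h(T)$. Thus $h$ induces a bijection of tiles that preserves level and signature.

Let $T$ have base $I=h^{-1}(\xi)$. Then $\overline{h(T)}=h(T)\cup\{\xi\}$, so $h(T)$ has base $\xi$. The rays landing on $I$ and on $\xi$ have the same angles, namely the finite non-empty set $\gamma_g^{-1}(\xi)$. The preimages of the sectors at $\xi$ are disjoint, open and connected, so they are the sectors at $I$. Hence $T$ and $h(T)$ have the same angle. This completes property (2), and the proof of Theorem \ref{thm_pinch}. \qed

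\subsection{Proof of Theorem \ref{thm_tess}}

Assertion (6) is immediate from Theorem \ref{thm_pinch}. That theorem also transfers statements about tiles between $f$ and $g$, so we may prove each of them for either map.

\parag{1. Stars.}
The limit set of an arc of $S$ as $u\to-\infty$ is a connected subset of the finite set $F\cap J_f$. So the arc lands. Let $\beta\in O_g$ have period $l'$. Then $I=h^{-1}(\beta)$ is a finite connected graph whose edges are degenerating arcs. It is a tree, because its complement $h^{-1}(\Cbar-\{\beta\})$ is connected. Since $f$ permutes the arcs of $S$ cyclically, $f^{l'}$ permutes the edges of $I$ transitively. Some edge has a free end, so all of them do, and $I$ is a star.

As $h$ is odd, $f$ maps each component of $I_f$ homeomorphically onto a component. So all components are stars. If $q\ge2$, the center lies in $u^{-1}(0)$ and the $q$ ends lie in $J_f$. If $q=1$, the points of $u^{-1}(0)$ are free ends, and the star meets $J_f$ in a single point.

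\parag{2. Panels.}
A \emph{panel} of signature $*$ is the image of $V^*-(-\infty,0]$ under a section over $V^*$. By Lemma \ref{lem_section}, the panels cover $\Omega_f$ and have disjoint interiors, and each degenerating arc borders exactly one panel of each signature.

A panel lies in one Fatou component, and $\Phi_f$ maps it homeomorphically onto a closed half-plane. It is therefore a union of tiles whose levels run through one residue class modulo $l$. These tiles have the same base and lie in the same sector, so they have the same angle. As $\Phi_f$ is open, the interiors of tiles and panels correspond to open half-strips and half-planes. This gives (5) and the first part of (3).

The map $f$ sends panels homeomorphically onto panels and raises levels by one. Every panel of signature $*$ eventually enters the cycle of the $N$ panels of that signature which border $S$. So the classes in (3) correspond to the levels of the tiles in one periodic panel, taken modulo $N$. Their number is $N/l=q$.

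\parag{3. Angles.}
The map $g$ is conformal near $\xi\in I_g$, and sends the rays landing at $\xi$ onto those landing at $g(\xi)$. So it maps the germ at $\xi$ of the sector $(\theta_+,\theta_-)$ to that of the sector $(2\theta_+,2\theta_-)$. Hence it doubles the angles of tiles, which gives (2). These angles are rational, since they eventually enter the finite invariant set $\gamma_g^{-1}(O_g)$.

An angle and a signature determine a base $I$ and a sector. So (1) and (4) follow from two claims. First, a sector at $I$ contains at most one panel of each signature with base $I$. Second, the arc bordering a panel of angle $\theta$ lands at $\gamma_f(\theta)$.

Suppose $q\ge2$. A ray lands at each end of $I$, so the $q$ corners at the center lie in different sectors. Near the center, $u$ is the $q$th power of a conformal coordinate. Hence each corner is filled by one $+$ panel along its clockwise side and one $-$ panel along its counterclockwise side. These two sides are continued by $R_f(\theta_+)$ and $R_f(\theta_-)$ respectively. Both claims follow.

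Suppose $q=1$. The second claim is clear, since $I\cap J_f$ is a single point $x$. If $I$ is periodic, then $f^{l'}$ is conformal at $x$ and permutes the edges transitively. It therefore permutes the gaps between consecutive edges transitively. Some ray lands at $x$, and its images pass through all the gaps. So any two edges, together with their panels, are separated by rays landing at $x$. This property pulls back to the other components of $I_f$, and gives the first claim. \qed

\end{document}
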